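\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{url}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\km}[2]{\mathcal{K}_{#1}^{-{#2}}}
\newcommand{\kns}{\km{9}{6}}
\newcommand{\less}{\setminus}
\newcommand{\se}{\succcurlyeq}

\title{A short proof that graphs with no $\mathcal{K}_9^{-6}$ minor are $8$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\km{t}{s}$ be the family of graphs with $t$ vertices and $\binom t2-s$ edges. Lafferty and
Song proved in 2022 that eight colors suffice for every graph with no minor in $\kns$. We give a
short proof of this theorem and of the edge bound on which it rests. The only results used
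without proof are Menger's theorem and Rado's theorem on independent transversals.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple. The order, size, minimum degree and chromatic number of a
graph $G$ are written $|G|$, $e(G)$, $\delta(G)$ and $\chi(G)$, and $G\se H$ means that $H$ is a
minor of $G$. The family $\km ts$ consists of all graphs with $t$ vertices and $\binom t2-s$
edges. If some member of this family is a minor of $G$, we say that $G$ \emph{has a $\km ts$
minor} and write $G\se\km ts$. Thus $G\se\kns$ exactly when $G$ has a minor with nine vertices
and at least $30$ edges.

The subject goes back to the following conjecture.

\begin{conj}[Hadwiger~\cite{Had43}]
If $K_t$ is not a minor of $G$, then $\chi(G)\le t-1$.
\end{conj}

This holds for $t\le6$, the last of these cases being due to Robertson, Seymour and
Thomas~\cite{RST}. A recent preprint~\cite{OpenAI} gives counterexamples for large $t$, while the
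case $t=7$ is open. For small $t$, the bound $t-1$ has been obtained by excluding graphs slightly
sparser than $K_t$. Jakobsen~\cite{Jak71} did this for the family $\km72$. Norin and
Totschnig~\cite{NT} and Dvo\v r\'ak, Norin and Rahman~\cite{DNR} showed that excluding either of
its two members is enough, and Erginsoy~\cite{Erg} and, independently, Kawarabayashi and
Simon~\cite{KS} have now settled $\km71$. Lafferty and Song treated $\km84$ in~\cite{K84}, and
then proved the theorem that concerns us here.

\begin{restatable}[Lafferty and Song~\cite{K96}]{thm}{main}\label{t:main}
If $G$ has no $\kns$ minor, then $\chi(G)\le8$.
\end{restatable}

Their proof, like ours, obtains a vertex of degree at most nine from an edge bound.

\begin{restatable}[Lafferty and Song~\cite{K96}]{thm}{exfun}\label{t:exfun}
If $|G|\ge9$ and $e(G)\ge5|G|-14$, then $G\se\kns$.
\end{restatable}

The only earlier proof of Theorem~\ref{t:main} that we know is that of~\cite{K96} (see
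also~\cite{Laf}). It classifies the edge-minimal $K_5$-free graphs on nine vertices with
independence number two, and uses Kempe chains and rooted $K_4$ minors to place each vertex of
degree nine in a $6$-clique. It then links three such cliques, using Mader's $7$-connectivity
theorem~\cite{7con} and a theorem of Kawarabayashi and Toft~\cite{KT05}. Of all this we keep only
the Kempe chains. A short lemma turns them into a rooted complete bipartite minor, and then a
single vertex of degree at most nine yields the required minor.

We also prove Theorem~\ref{t:exfun} in full. The framework is Mader's minimal counterexample
method~\cite{Mad68}, and the outline of Claims~\ref{c:tri}--\ref{c:eight} and of the final
contraction comes from~\cite{K96}. The main simplification is Claim~\ref{c:one}, in which one
count shows that deleting the closed neighborhood of a suitable vertex leaves at most one
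component. This removes the need to study the interiors of these components. Our proof of
$5$-connectivity is also shorter, and does not use J\o rgensen's rooted minor lemma~\cite{Jor01}.
Four claims take the place of the seventeen in~\cite{K96}.

Section~\ref{s:tools} contains the lemma on Kempe chains. Section~\ref{s:coloring} derives
Theorem~\ref{t:main} from Theorem~\ref{t:exfun}, whose proof occupies Section~\ref{s:exfun}.

\section{Notation and tools}\label{s:tools}

A vertex $x$ has neighborhood $N(x)$, closed neighborhood $N[x]$ and degree $d(x)$; it is a
\emph{$k$-vertex} if $d(x)=k$. For a subgraph $C$, the set $N(C)$ consists of the vertices outside
$C$ with a neighbor in $C$. We write $G[A]$ for the subgraph induced by $A$ and $G\less A$ for the
result of deleting $A$. A \emph{missing edge} is a pair of distinct nonadjacent vertices, and
$G+H$ is the join of $G$ and $H$. If $C$ is connected and $v\in N(C)$, then \emph{contracting $C$
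onto $v$} means contracting $V(C)\cup\{v\}$ to one vertex, still called $v$. This makes $v$
adjacent to all other vertices of $N(C)$. Colorings are proper.

We need Rado's theorem only for the cycle matroid of a graph. The \emph{rank} of a set of edges
is the largest size of a subset containing no cycle.

\begin{thm}[Rado~\cite{Rado}]\label{t:rado}
Let $(E_w)_{w\in X}$ be a finite family of sets of edges of a graph. If $\bigcup_{w\in Y}E_w$ has
rank at least $|Y|$ for every $Y\subseteq X$, then there are distinct edges $e_w\in E_w$
$(w\in X)$ that form a forest.
\end{thm}

K\"undgen, Pelsmajer and Ramamurthi~\cite{KPR} and Kriesell and Mohr~\cite{KM} studied which
patterns of Kempe chains force a rooted minor. Forests and cycles do, and $K_7$ does not. The
next lemma treats bipartite patterns, which were left open in~\cite{KPR}. We claim neither the
lemma nor the idea of its proof: we recall a matroid union argument for it from unrefereed notes,
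which we believe are Erginsoy's. We cannot give a reference or confirm that attribution, so we
include a complete proof, recast to use Theorem~\ref{t:rado}.

\begin{lem}\label{l:bip}
Let $c$ be a coloring of a graph $G$, and let $A,B\subseteq V(G)$ be disjoint sets such that the
vertices of $A\cup B$ have distinct colors. Suppose that every $a\in A$ is joined to every
$b\in B$ by a path $P_{ab}$ using only the colors $c(a)$ and $c(b)$. Then $G$ has disjoint
connected subgraphs $Q_t$ $(t\in A\cup B)$, with $t\in V(Q_t)$, such that some edge joins $Q_a$
to $Q_b$ for all $a\in A$ and $b\in B$.
\end{lem}

\begin{proof}
We use induction on $|G|$, and call the vertices of $A\cup B$ \emph{roots}. We may delete any
non-root that lies on none of the paths. If no non-root remains, then each $P_{ab}$ is an edge
and we are done. Otherwise let $U$ and $W$ be the sets of non-roots with colors in $c(A)$ and in
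$c(B)$, respectively. By symmetry we may assume $|U|\le|W|$, so $W\ne\emptyset$.

For $w\in W$, let $E_w$ be the set of pairs $pq$ such that $p,w,q$ are consecutive on some
$P_{ab}$. Then $E_w\neq\emptyset$. Regard all these pairs as the edges of an auxiliary graph on
$A\cup U$, and for $Y\subseteq W$ let $r(Y)$ be the rank of $\bigcup_{w\in Y}E_w$. Each auxiliary
edge joins two vertices of the same color, so the auxiliary graph has at least $|A|$ components.
Hence $r(W)\le|U|\le|W|$.

Choose a minimal nonempty set $X\subseteq W$ with $r(X)\le|X|$. Every nonempty proper subset $Y$
of $X$ has $r(Y)>|Y|$. Moreover $r(X)=|X|$: this is clear if $|X|=1$, and otherwise
$r(X)\ge r(X\less\{w\})\ge|X|$ for any $w\in X$. By Theorem~\ref{t:rado}, there are distinct
edges $e_w\in E_w$ $(w\in X)$ forming a forest $F$. Since $F$ has $r(X)$ edges,
\[
\text{if $w\in X$ and $pq\in E_w$, then $p$ and $q$ lie in the same component of $F$.}\tag{$*$}
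\]

Obtain $G'$ from $G$ by contracting, for each $w\in X$, the two edges from $w$ to the ends of
$e_w$. Each new vertex consists of one component of $F$ together with some vertices of $X$. That
component is monochromatic, so it contains at most one root. Give the new vertex the color of the
component, and the name of this root if there is one. Thus every vertex outside $X$ keeps its
color. Make the coloring of $G'$ proper by deleting all edges whose ends have the same color.

The edges of $P_{ab}$ with no end in $X$ survive in $G'$. Whenever $P_{ab}$ passes through a
vertex $w\in X$, its two neighbors on the path have been identified, by $(*)$, so $w$ can be
skipped. Hence $G'$ has a walk, and therefore a path, from $a$ to $b$ in the colors $c(a)$ and
$c(b)$. Apply the induction hypothesis to $G'$ and undo the contractions.
\end{proof}

\section{Coloring graphs with no $\kns$ minor}\label{s:coloring}

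A graph is \emph{$9$-contraction-critical} if it is not $8$-colorable but all its proper minors
are. We first deal with a vertex of small degree in such a graph. The first two paragraphs of the
proof are the arguments of Dirac~\cite{Dirac60} and of Rolek and Song~\cite{RS17}, respectively.

\begin{lem}\label{l:nine}
If $G$ is $9$-contraction-critical and $\delta(G)\le9$, then $G\se\km95$.
\end{lem}

\begin{proof}
Let $d(x)\le9$. Every $8$-coloring of $G\less x$ uses all eight colors on $N(x)$, so $d(x)\ge8$.
We may assume that $N(x)$ is not a clique, since otherwise $G$ contains $K_9$. Let $I$ be a
largest independent subset of $N(x)$, so $|I|\ge2$. Contracting $I\cup\{x\}$ to one vertex and
coloring the result gives an $8$-coloring $c$ of $G\less x$ that is constant on $I$. Hence
$8\le d(x)-|I|+1$. It follows that $d(x)=9$ and $|I|=2$, and that the seven vertices of
$T:=N(x)\less I$ receive the seven colors not used on $I$.

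Any two vertices $a,b\in T$ are joined in $G\less x$ by a path in the colors $c(a)$ and $c(b)$.
Otherwise we could exchange these colors on the component containing $a$ of the subgraph that
they induce, and $c(a)$ would disappear from $N(x)$. Because of their colors, these paths avoid
$I$.

Let $F$ be the complement of $G[T]$. It has no triangle, since $|I|=2$. We claim that $T$ has a
partition $(A,B)$ with $e(F[A])+e(F[B])\le2$. If some vertex $t$ has degree at least three in $F$,
take $A:=N_F(t)$. Then $F[A]$ has no edges, $t$ is isolated in $F[B]$, and the at most three other
vertices of $B$ span at most two edges of $F$. If there is no such $t$, the components of $F$ are
paths and cycles. At most one of them is an odd cycle, since each odd cycle has length at least
five. So $F$ becomes bipartite on deleting at most one edge, and the claim follows.

Apply Lemma~\ref{l:bip} to $A$ and $B$ in $G\less(I\cup\{x\})$, and contract each $Q_t$ to the
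vertex $t$. At most two edges are now missing within $T$. By the maximality of $I$, no vertex of
$T$ is nonadjacent to both vertices of $I$, so some $u\in I$ has at most three non-neighbors in
$T$. Therefore at most five edges are missing among the nine vertices of $T\cup\{u,x\}$.
\end{proof}

The coloring theorem now follows from the edge bound.

\main*

\begin{proof}
A minor-minimal counterexample $G$ is $9$-contraction-critical and has at least nine vertices.
Theorem~\ref{t:exfun} gives $e(G)<5|G|$, so $\delta(G)\le9$. By Lemma~\ref{l:nine}, $G$ has a
$\km95$ minor, and hence a $\kns$ minor, a contradiction.
\end{proof}

\section{An extremal function for $\kns$ minors}\label{s:exfun}

For a graph $J$, put $\rho(J):=5|J|-e(J)$. We shall refer to the following values. The last row
is an upper bound on $\rho(J)$ when $|J|=s$ and the missing edges of $J$ form a matching.
\[
\begin{array}{c|cccccccccc}
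s&0&1&2&3&4&5&6&7&8&9\\ \hline
\rho(K_s)&0&5&9&12&14&15&15&14&12&9\\
\rho(K_s)+\lfloor s/2\rfloor&0&5&10&13&16&17&18&17&16&13
\end{array}
\]
One fact about small graphs is used at the end of the proof.

\begin{lem}\label{l:small}
If $|J|=8$ and $e(J)\ge18$, then $J$ has a minor with seven vertices and at least $15$ edges.
\end{lem}

\begin{proof}
We may assume $e(J)=18$. If some vertex has degree at most three, delete it; if some edge lies in
at most two triangles, contract it. If neither applies, then $\delta(J)=4$ and the closed
neighborhood of a $4$-vertex is a $5$-clique. The other three vertices meet at least
$3\cdot4-3=9$ edges, so $e(J)\ge19$, a contradiction.
\end{proof}

It remains to establish the edge bound.

\exfun*

\begin{proof}
Take a counterexample $G$ with $|G|+e(G)$ minimum. Then $\rho(G)=14$. Also $|G|\ge10$, since
$5\cdot9-14\ge30$. By minimality,
\begin{equation}\label{e:min}
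\rho(J)\ge15\quad\text{for every proper minor $J$ of $G$ with $|J|\ge9$.}
\end{equation}

\begin{claim}\label{c:tri}
$\delta(G)\ge6$, and the ends of each edge have at least five common neighbors. In particular,
$N[v]$ is a $7$-clique for every $6$-vertex $v$.
\end{claim}

\begin{proof}
By \eqref{e:min}, deleting a vertex or contracting an edge loses at least six edges.
\end{proof}

A \emph{full separation on $S$} is a pair $(G_1,G_2)$ of induced subgraphs with $G_1\cup G_2=G$
and $V(G_1)\cap V(G_2)=S$, such that each $G_i\less S$ has a component $C_i$ with $N(C_i)=S$.
Given one, let $s:=|S|$, and let $m=m(S)$ be the maximum degree of the complement of $G[S]$ (zero
if $S$ is empty). Counting vertices and edges gives
\begin{equation}\label{e:sum}
\rho(G_1)+\rho(G_2)=14+\rho(G[S]).
\end{equation}
We can add $m$ edges to $G_i$ by contracting $C_{3-i}$ onto a suitable vertex of $S$. So
\eqref{e:min} gives
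\begin{equation}\label{e:side}
\rho(G_i)\ge15+m\quad\text{whenever $|G_i|\ge9$.}
\end{equation}

\begin{claim}\label{c:conn}
The connectivity of $G$ is at least five.
\end{claim}

\begin{proof}
Otherwise a smallest separating set $S$ gives a full separation $(G_1,G_2)$ with $s\le4$, say with
$\rho(G_1)\le\rho(G_2)$. Each vertex of $G_i$ is incident with an edge that has an end in
$G_i\less S$, and all triangles on this edge lie in $G_i$. So $\delta(G_i)\ge6$ by
Claim~\ref{c:tri}. Consequently, if $|G_i|\le8$, then either $G_i=K_7$, or $|G_i|=8$ and the
missing edges of $G_i$ form a matching.

Since $\rho(G[S])\le\rho(K_s)+sm/2\le14+2m$, equation \eqref{e:sum} gives $\rho(G_1)\le14+m$. Thus
$|G_1|\le8$ by \eqref{e:side}, and there are two possibilities.
\begin{itemize}
\item[(a)] $G_1=K_7$. Then $m=0$, and \eqref{e:sum} gives $\rho(K_s)=\rho(G_2)\ge\rho(G_1)=14$.
Hence $s=4$ and $\rho(G_2)=14$.
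\item[(b)] $|G_1|=8$. Then $m\le1$. Contracting $C_2$ to a vertex shows that $e(G_1)+s\le29$,
that is, $\rho(G_1)\ge11+s$. Now \eqref{e:sum} gives $\rho(G[S])\ge8+2s$. By the last row of the
table, $s=4$ and equality holds throughout. Hence $m=1$, $\rho(G_1)=\rho(G_2)=15$ and
$e(G_1)=25$.
\end{itemize}
In both cases $s=4$ and $\rho(G_2)=14+m$, so $|G_2|\le8$ by \eqref{e:side}. From $G_2\less S$ we
now obtain two adjacent vertices $y,z$, each adjacent to all of $S$. If $G_2=K_7$, take any two
vertices of $G_2\less S$. If $|G_2|=8$, contract two disjoint edges of $G_2\less S$; these exist
and have the required adjacencies because only a matching is missing from $G_2$.

In case (a), $G_1$ together with $y$ and $z$ has nine vertices and $21+9=30$ edges. In case (b),
contract $y$ onto an end of a missing edge of $G[S]$ and keep $z$, which gives nine vertices and
$25+1+4=30$ edges. Both outcomes contradict the choice of $G$.
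\end{proof}

\begin{claim}\label{c:eight}
Any eight vertices of $G$ span at most $24$ edges. Moreover, $G$ has no $7$-vertex and at most
one $7$-clique.
\end{claim}

\begin{proof}
Let $L$ be a set of eight vertices. By Claim~\ref{c:conn}, a component of $G\less L$ has at least
five neighbors in $L$. Contracting it to a vertex shows that $e(G[L])+5\le29$. By
Claim~\ref{c:tri}, the closed neighborhood of a $7$-vertex would span at least
$7+\lceil35/2\rceil=25$ edges, so there is no such vertex.

Suppose $K$ and $K'$ are distinct $7$-cliques, and let $p:=|K\cap K'|$. Then $p\le3$, because $K$
and one vertex of $K'\less K$ span at least $21+p$ edges. By Menger's theorem, there are $5-p$
disjoint paths from $K\less K'$ to $K'\less K$ with no internal vertex in $K\cup K'$. Contracting
each path to a vertex gives two $7$-cliques with exactly five common vertices. Their union has
nine vertices and at least $32$ edges, a contradiction.
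\end{proof}

Let $K$ be the $7$-clique of $G$ if there is one, and let $K:=\emptyset$ otherwise. Every
$6$-vertex $v$ has $N[v]=K$. We have
\[
\sum_{v\in V(G)}\bigl(10-d(v)\bigr)=2\rho(G)=28.
\]
The vertices of $K$ contribute less than $7\cdot4=28$ to this sum, since $G$ is connected and
$|G|>7$. So some vertex outside $K$ has degree at most nine. Among the vertices outside $K$,
choose $x$ with $d(x)$ minimum, and put $H:=G[N(x)]$. Then $|H|\in\{8,9\}$ and $\delta(H)\ge5$,
by Claims~\ref{c:tri} and~\ref{c:eight}. Thus $e(H)\ge20$ if $|H|=8$, and $e(H)\ge23$ if $|H|=9$.
In either case,
\begin{equation}\label{e:ball}
\rho(G[N[x]])=4|H|+5-e(H)\le18.
\end{equation}

\begin{claim}\label{c:one}
$G\less N[x]$ has at most one component.
\end{claim}

\begin{proof}
Each component $C$ of $G\less N[x]$ defines a full separation on $S:=N(C)\subseteq N(x)$, namely
$G_1:=G[V(C)\cup S]$ and $G_2:=G\less V(C)$. Here $5\le s\le9$ and $|G_2|\ge|N[x]|\ge9$. By
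\eqref{e:side}, deleting $C$ from $G$ increases $\rho$ by at least $1+m(S)$. No edge meets two
components, so the sum of these increases over all components is $\rho(G[N[x]])-14$, which is at
most $4$ by \eqref{e:ball}. If there are two or more components, we can therefore choose $C$ with
$m\le1$.

Suppose $|G_1|\le8$. Then every vertex of $C$ has degree at most seven, and so is a $6$-vertex.
Hence $V(G_1)=K$, and $K\cup\{x\}$ spans at least $21+5$ edges, contrary to Claim~\ref{c:eight}.

So $|G_1|\ge9$, and \eqref{e:sum} and \eqref{e:side} give $\rho(G[S])\ge16+2m$. By the table, this
requires $m=1$ and $s=6$, with equality throughout. Thus $\rho(G_1)=16$, and $G[S]$ has three
disjoint missing edges. Since $d(x)>6$, the graph $G_2\less(S\cup\{x\})$ has a component $D$. By
Claim~\ref{c:conn}, $D$ has at least four neighbors in $S$, and these include both ends of a
missing edge. Contract $D$ onto one of these ends, and contract $x$ onto an end of another missing
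edge of $G[S]$. This adds two edges to $G_1$, contrary to \eqref{e:min}.
\end{proof}

Every end $w$ of a missing edge of $H$ has a neighbor outside $N[x]$. Indeed, otherwise
$N[w]\subsetneq N[x]$, so $w\in K$ by the choice of $x$. But then $K\subseteq N[w]\subseteq N[x]$,
and $K\cup\{x\}$ is an $8$-clique, contrary to Claim~\ref{c:eight}.

Let $v$ be a vertex of minimum degree in $H$. If $v$ has non-neighbors in $H$, contract the unique
component of $G\less N[x]$ onto $v$; by the previous paragraph, this joins $v$ to all of them.
Hence $G\se K_2+(H\less v)$, where the vertices of the $K_2$ are $x$ and $v$. Now
\[
e(H\less v)\ge\Bigl(1-\frac2{|H|}\Bigr)e(H),
\]
so $e(H\less v)\ge15$ if $|H|=8$, and $e(H\less v)\ge\lceil 161/9\rceil=18$ if $|H|=9$. Using
Lemma~\ref{l:small} in the second case, we see that $H\less v$ has a minor with seven vertices and
at least $15$ edges. Its join with $K_2$ is a minor of $G$ with nine vertices and at least
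$15+14+1=30$ edges. This contradiction proves the theorem.
\end{proof}

\end{document}
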